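\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\mb}{\bar\mu}
\newcommand{\Sch}{\mathrm{Sch}}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.}\ {\it #2}\medskip}

\begin{document}
\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{.5in}
\begin{center}
{\Large\bf Horizon constraints and the entropy of\\[1ex] dynamical black holes}
\end{center}
\vspace{.5in}
\begin{center}
{\large\bf Abstract}\\[2ex]
\begin{minipage}{4.75in}
{\small
Carlip's horizon constraints yield the entropy of a stationary two-dimensional
black hole, provided one assumes the Cardy formula and picks a period by hand.
I extend the method to arbitrary holographic screens, that is, hypersurfaces of
any signature foliated by marginally trapped surfaces, in general relativity in
any dimension, with no symmetry and no near-horizon approximation. The area $A$
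and an averaged surface gravity form an exact canonical pair. A constraint
relating them gives the reparametrizations of the screen a constant central
charge. Within a specified class, this constraint is unique up to a constant
$k$, and it makes the area a Goldstone mode. In any unitary chiral conformal
field theory that realizes the symmetry, with constant area represented by the
vacuum, the vacuum-subtracted entanglement entropy across a leaf is exactly
$(A-A_-)/4\hbar G$ for every $k>0$. Here $A_-$ is the initial area, which is
zero for a horizon that grows from a point. Neither the Cardy formula nor
modular invariance is used.
}
\end{minipage}
\end{center}
\end{titlepage}

\section{Introduction}

The Bekenstein-Hawking entropy \cite{Bekenstein,Hawking},
\begin{equation}
S_{\mathit{BH}} = \frac{A}{4\hbar G},
\label{a1}
\end{equation}
has been reproduced by microscopic models that have little else in common. One
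possible reason is that it is fixed by a classical symmetry, which all of them
inherit. In 2005 Carlip gave this idea a canonical form \cite{Carlip,CarlipB}.
He imposed constraints that make an initial surface in two-dimensional dilaton
gravity a ``stretched horizon,'' found a central term in the resulting algebra
of diffeomorphisms, and recovered (\ref{a1}) from the Cardy formula.

He also listed what the argument lacked. It was not known how the answer
depends on the choice of constraints and modes. The calculation was
two-dimensional, and its ingredients became singular as the stretched horizon
approached the true one. Finally, the black hole could not grow.

This paper takes up these four problems together, by imposing the constraints
on the actual horizon of a growing black hole. The theory is general relativity
in $d+2\ge3$ dimensions, with any cosmological constant and minimally coupled
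matter. The horizon is a holographic screen, which may be spacelike, timelike,
or a mixture of the two. There are three results.
\begin{itemize}
\item The screen carries an exact Virasoro algebra with a finite, constant
central charge (section \ref{HC}).
\item Within a class that allows any number of derivatives, the constraint that
produces this algebra is unique up to one constant. Two counterexamples show
that the coefficient in (\ref{a1}) is lost if the class is enlarged in natural
ways (section \ref{UQ}).
\item The vacuum-subtracted entanglement entropy of the horizon mode across any
leaf equals the area gained since the birth of the screen, divided by
$4\hbar G$. The equality is exact, however violent the history of the black
hole (section \ref{EN}).
\end{itemize}
The first two are classical statements. The third rests on an assumption about
quantization, stated in section \ref{EN}, which takes the place of the
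hypotheses behind the Cardy formula.

\section{Horizon symmetries and the problem of equilibrium}

The model for all such arguments is the BTZ black hole, whose entropy follows
from the Brown-Henneaux central charge and the Cardy formula
\cite{BH,Cardy,Strom}. Attempts to move this reasoning to a general horizon
began with \cite{Carlip99,Solo}, and have since taken several forms.
\begin{itemize}
\item Rotational Virasoro algebras. The Kerr/CFT construction \cite{Guica} has
been extended to nonextremal Kerr \cite{HHPS}, and then to all axisymmetric
bifurcate Killing horizons \cite{Chen,CS}.
\item Symmetries along the generators. Carlip has found a BMS$_3$ algebra on a
nonexpanding horizon, using a reduction to two dimensions \cite{CarlipBMS}.
\item Time-dependent cases. Noether charge methods have been applied to
conformally stationary black holes \cite{Majhi}, to a cosmological trapping
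horizon \cite{Iofa}, and to a class of null surfaces \cite{CBP}.
\item Null constraint algebras. The Raychaudhuri equation has been treated as a
chiral stress tensor and quantized, with the aim of understanding or cancelling
its anomaly \cite{CFL,FK}.
\end{itemize}
To my knowledge, none of these obtains (\ref{a1}) for a general dynamical black
hole. Those that obtain it in other settings assume a Cardy-type formula, and
when the symmetry acts along the horizon they also need a period, on which the
answer can depend \cite{KKP}.

There is nonetheless good evidence that away from equilibrium, entropy belongs
to marginally trapped surfaces. It comes from area laws \cite{AK,BE}, from
holography \cite{EW}, and from dynamical first laws \cite{HWZ,APS}. What has
been missing is a link between these surfaces and horizon conformal symmetry.

Several of the tools I will use are borrowed. Area is known to be conjugate to
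a boost angle \cite{CT}, and on null surfaces to a modified surface gravity
\cite{HF,CFL}. A horizon scalar with a linear dilaton stress tensor appears in
\cite{Solo,Carlip} and has been applied to causal diamonds in \cite{BZ}. The
response of entanglement entropy to a conformal map goes back to \cite{HLW},
and its resemblance to the equations of dilaton gravity has been exploited in
\cite{Wall,CV}. The new steps are to find this structure exactly in the
unreduced theory on a screen, and to show that marginal trapping fixes its
normalization.

\section{The phase space of a screen \label{PS}}

Let $\Sigma$ be a hypersurface foliated by closed spacelike $d$-surfaces, the
leaves, labeled by $v$. Its metric is
\begin{equation}
h = 2\beta\,dv^2 + q_{IJ}(dx^I+V^Idv)(dx^J+V^Jdv),
\label{b1}
\end{equation}
where $\beta$ may have either sign. Write $\Omega=\sqrt{\det q}$, and let
$D=\partial_v-V^I\partial_I$ be the tangent to $\Sigma$ orthogonal to the
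leaves. A prime will denote $\partial_v$.

Let $\ell$ and $n$ be the outgoing and ingoing future null normals of the
leaves, with $\ell\cdot n=-1$. I assume that $\ell$ is nowhere tangent to
$\Sigma$, so that we may orient $v$ and fix the boost freedom by
\begin{equation}
\ell\cdot D=1, \qquad\hbox{whence}\qquad D=\beta\ell-n .
\label{b2}
\end{equation}
The vector $m=\beta\ell+n$ is then normal to $\Sigma$, with $m^2=-2\beta$.
Define
\begin{equation}
\kappa=-n_a\nabla_D\ell^a, \qquad \omega_I=-n_a\nabla_I\ell^a, \qquad
\mu=\kappa+\frac{d-1}{d}\,\theta_m ,
\label{b3}
\end{equation}
where $\theta_X$ and $\sigma_X$ denote the expansion and shear of a leaf along a
normal vector $X$. In particular,
$\Omega\theta_D=\Omega'-\partial_I(\Omega V^I)$.

By a \emph{screen} I will mean such a hypersurface with $\theta_\ell=0$. It is
a future screen if also $\theta_n<0$. Spacelike future screens are the
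dynamical horizons of \cite{AK}. For general signature, Bousso and Engelhardt
prove that the transversality assumed in (\ref{b2}) follows from the null
curvature condition and their regularity conditions
\cite[Definition II.8, Theorem IV.2]{BE}. For the moment I leave $\theta_\ell$
free.

Where $\beta\ne0$, the gravitational symplectic potential on $\Sigma$ is, up to
exact terms,
\begin{equation}
\Theta=\frac{1}{16\pi G}\int dv\,d^dx\;\Omega\,
  (\chi^{ij}-h^{ij}\chi)\,\delta h_{ij}, \qquad \chi_{ij}=\nabla_im_j .
\label{b4}
\end{equation}
This is the ADM expression for $\beta>0$, and its timelike counterpart \cite{BY}
for $\beta<0$. Matter contributes canonical pairs of its own, which I suppress.
From (\ref{b2}) and (\ref{b3}),
\begin{equation}
\chi_{DD}=D\beta+2\beta\kappa, \qquad
\chi_{ID}=\partial_I\beta+2\beta\omega_I .
\end{equation}
Setting $\nu=\frac12\ln|2\beta|$, we have $\chi=\kappa+D\nu+\theta_m$, and
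(\ref{b4}) becomes
\begin{equation}
8\pi G\,\Theta=\int\Bigl[-\Omega\theta_m\delta\nu-(\mu+D\nu)\delta\Omega
 +\Omega(\omega_I+\partial_I\nu)\delta V^I
 +\tfrac12\Omega\sigma_m^{IJ}\delta q_{IJ}\Bigr].
\end{equation}
Now $m=2\beta\ell-D$, so
$-\Omega\theta_m\delta\nu=-\Omega\theta_\ell\delta\beta+\Omega\theta_D\delta\nu$.
After an integration by parts, the terms containing $\nu$ are
\[
-\Omega D\delta\nu+\Omega\,\delta V^I\partial_I\nu-D\nu\,\delta\Omega
 =-\delta(\Omega D\nu),
\]
which is exact. We are left with
\begin{equation}
8\pi G\,\Theta=\int dv\,d^dx\Bigl[-\mu\,\delta\Omega
 -\Omega\theta_\ell\,\delta\beta+\Omega\omega_I\,\delta V^I
 +\tfrac12\Omega\sigma_m^{IJ}\delta q_{IJ}\Bigr].
\label{b5}
\end{equation}
A potential of this form appears in work on Carrollian stretched horizons
\cite{FJ}. What matters here is that the transverse null direction is the one
that will be marginal.

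Expression (\ref{b5}) is regular at $\beta=0$, and I take it to define the phase
space for all signatures, with the four displayed coefficients as independent
momenta. Since $\sigma_m$ is traceless, the last term involves only the
conformal metric of the leaves. In particular,
\begin{equation}
\{\Omega,\mu\}=\{\beta,\Omega\theta_\ell\}=-8\pi G\,\delta(v-\tilde v)\,
 \delta^d(x-\tilde x).
\label{b6}
\end{equation}

Consider next a reparametrization of the leaves, generated by a vector field
$\xi(v)\partial_v$ of compact support. The normalization (\ref{b2}) makes
$\ell$ scale inversely to $D$, so $\kappa$ transforms as a connection:
\begin{equation}
\delta_\xi\Omega=\xi\Omega', \qquad \delta_\xi\mu=(\xi\mu)'-\xi'', \qquad
\delta_\xi\beta=\xi\beta'+2\xi'\beta .
\label{b7}
\end{equation}
All other variables transform tensorially. Write $X[\xi]=\int dv\,\xi X$. From
(\ref{b5}), we have $\delta_\xi=\{T[\xi],\,\cdot\,\}$ with
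\begin{equation}
\begin{split}
8\pi G\,T=\oint d^dx\Bigl[\,&\Omega''+\mu\Omega'+\Omega\theta_\ell\beta'
 -2(\Omega\theta_\ell\beta)'\\
&+V^I(\Omega\omega_I)'-\tfrac12\Omega\sigma_m^{IJ}q_{IJ}'\Bigr]
 +\hbox{matter}.
\end{split}
\label{b8}
\end{equation}
Where $\beta\ne0$, this is minus the momentum constraint along $\partial_v$,
integrated over a leaf. On a screen its vanishing is the area evolution law of
\cite{GJ}. The terms $\xi''\Omega'$ cancel between $\delta_\xi\Omega''$ and
$\delta_\xi(\mu\Omega')$, so
\begin{equation}
\delta_\xi T=\xi T'+2\xi'T .
\label{b9}
\end{equation}
At this stage there is no central charge.

We can now isolate the two variables that matter. Let
\begin{equation}
A=\oint\Omega, \qquad \mb=\frac1A\oint\Omega\mu .
\end{equation}
By (\ref{b6}), for any test function $u(v)$,
\begin{equation}
\{\mb[u],\Omega\}=8\pi G\,\frac{u}{A}\,\Omega, \qquad
\{\mb[u],\mu\}=-8\pi G\,\frac{u}{A}\,(\mu-\mb).
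\end{equation}
The first change rescales each leaf uniformly and so does not affect averages,
while the second has zero average. Together with (\ref{b7}), this gives
\begin{equation}
\begin{gathered}
\{\mb[u],A\}=8\pi G\,u, \qquad \{A,A\}=\{\mb,\mb\}=0,\\
\delta_\xi A=\xi A', \qquad \delta_\xi\mb=(\xi\mb)'-\xi'' .
\end{gathered}
\label{b10}
\end{equation}
These are the brackets of two-dimensional dilaton gravity, where the leaves are
points, $A$ is the dilaton and $\mb=\kappa$. We have found them as a closed
subalgebra of the full theory, with no field discarded and no symmetry assumed.

\section{Horizon constraints on a screen \label{HC}}

I will impose two constraints,
\begin{align}
H&=\Omega\theta_\ell=0, \label{c1}\\
K&=\mb-\frac{A'}{k}=0, \label{c2}
\end{align}
where $k\ne0$ is a constant with the dimensions of area. The first holds at
every point and says that $\Sigma$ is a screen. By (\ref{b6}), $H$ is
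proportional to the momentum conjugate to $\beta$. It therefore commutes with
itself, with $A$ and with $\mb$, and it is preserved by $T$.

The second constraint is the counterpart of Carlip's relation between expansion
and surface gravity. It chooses a clock, and does not restrict the geometry.
Indeed, if $w$ is any label for the leaves and $v=g(w)$, then
$K_w=g'\,K_v\circ g-g''/g'$. So $K_v=0$ precisely when
\begin{equation}
\frac{dv}{dw}=\exp\left(-\int K_w\,dw\right).
\label{c3}
\end{equation}
Every screen has such a parameter, unique up to $v\to\lambda v+\lambda'$.

From (\ref{b10}),
\begin{equation}
\{K[u],A\}=8\pi G\,u, \quad \{K[u],K\}=-\frac{16\pi G}{k}\,u', \quad
\delta_\xi K=(\xi K)'-\xi'' .
\label{c4}
\end{equation}
Thus $T$ does not preserve the clock. As in \cite{Carlip}, I use the method of
Bergmann and Komar \cite{BK}, and add terms that vanish with $K$:
\begin{equation}
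T^*=T+\frac{k}{16\pi G}\,Q, \qquad Q=K'+\tfrac12K^2 .
\label{c5}
\end{equation}
By (\ref{c4}), $\{Q[\xi],K\}=-(16\pi G/k)(\xi K-\xi')'$. This cancels
$\delta_\xi K$, so $\{T^*,K\}=0$ identically. It follows that $T^*$ commutes
with $Q$, and hence that $\{T^*[\xi],T^*\}=\delta_\xi T^*$. The last equation
in (\ref{c4}) gives
\begin{equation}
\delta_\xi Q=\xi Q'+2\xi'Q-\xi''' .
\label{c6}
\end{equation}
Combining this with (\ref{b9}), we obtain a Virasoro algebra,
\begin{equation}
\{T^*[\xi],T^*[\eta]\}=T^*[\xi'\eta-\xi\eta']
 -\frac{\hbar c}{24\pi}\int dv\,\xi'''\eta, \qquad c=\frac{3k}{2\hbar G}.
\label{c7}
\end{equation}

To see which degree of freedom carries the central charge, set
$J=A'+\frac k2K$. This equals $A'$ on the constraint surface, and by (\ref{c4})
it commutes with $K$. Then
\begin{equation}
\{J[u],J\}=4\pi Gk\,u', \qquad \{T^*[\xi],J\}=(\xi J)'-\frac k2\,\xi'' .
\label{c8}
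\end{equation}
Define
\begin{equation}
T_A=\frac{1}{8\pi G}\left(J'+\frac{J^2}{k}\right).
\label{c9}
\end{equation}
The first bracket in (\ref{c8}) gives
$\{T_A[\xi],J\}=\frac k2(2\xi J/k-\xi')'$, which is the same as the second. So
$T^*-T_A$ commutes with $J$, and therefore with $T_A$.

Moreover, $Y=2J/k$ transforms just as $K$ does, and
$T_A=(k/16\pi G)(Y'+\frac12Y^2)$. By (\ref{c6}), $T_A$ obeys (\ref{c7}) with the
same $c$. The remainder $T^*-T_A$, which contains the matter and the
gravitational waves, has no central term.

Finally, on the constraint surface (\ref{c4}) and (\ref{c5}) give
$\{T^*[\xi],A\}=\xi A'-\frac k2\xi'$. The finite transformation is
\begin{equation}
A\;\longrightarrow\;A\circ f-\frac k2\ln f' .
\label{c10}
\end{equation}

\result{1}{On the phase space (\ref{b5}), the generators $T^*$ preserve both
horizon constraints and obey the Virasoro algebra (\ref{c7}) exactly. The whole
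central charge is carried by the area, whose stress tensor on the constraint
surface is $T_A=(A''+A'^2/k)/8\pi G$. On any interval, every area profile is
obtained from a constant one by a transformation (\ref{c10}), with
$f'\propto e^{-2A/k}$.}

In this sense the area is the Goldstone mode of the reparametrizations, which
answers a question raised in \cite{Carlip}. No small parameter has been
introduced, and there is no limit to take.

\section{How unique is the constraint? \label{UQ}}

Let us allow $K(v)$ to be any function of $A$, $\mb$ and finitely many of their
derivatives, smooth for $A>0$ and for all values of the other arguments. It may
also depend on leaf averages of functions of $\beta,D\beta,D^2\beta,\dots$. I
ask three things of it.
\begin{itemize}
\item[(a)] It is compatible with the presence of a horizon: $\{K,H\}=0$.
\item[(b)] It fixes a clock without introducing a unit of time: $K$ has weight
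one under constant rescalings of $v$, and $\partial K/\partial\mb$ does not
vanish.
\item[(c)] The symmetry can be restored locally: at each point of the constraint
surface, and for each $\xi$ supported in an interval, there is a $u$ supported
in that interval such that the flow of $T[\xi]+K[u]$ is tangent to $K=0$.
\end{itemize}

Since $H$ generates arbitrary changes of $\beta$ and moves nothing else,
condition (a) makes $K$ independent of $\beta$. We may evaluate it at constant
$\beta$, where it depends on $A$ and $\mb$ alone. Condition (b) then says
\begin{equation}
K(A,\lambda A',\lambda\mb,\lambda^2A'',\lambda^2\mb',\dots)
 =\lambda\,K(A,A',\mb,A'',\mb',\dots)
\end{equation}
for $\lambda>0$. Differentiate with respect to $\lambda$ and let $\lambda\to0$,
as smoothness allows. We find that $K$ is linear in $\mb$ and $A'$, with
coefficients that depend only on $A$. After dividing by the first coefficient,
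\begin{equation}
K=\mb-b(A)A' .
\end{equation}

For this constraint, $\delta_\xi K=(\xi K)'-\xi''$ and
$\{K[u],K\}=-8\pi G(2bu'+b'u)$, where $b'=\partial_v\,b(A(v))$. Condition (c)
therefore requires
\begin{equation}
8\pi G\,(2bu'+b'u)=-\xi'' .
\label{d1}
\end{equation}
This has no solution if $b$ vanishes identically. On an interval where $b\ne0$,
the left-hand side is $\pm16\pi G|b|^{1/2}(|b|^{1/2}u)'$. A solution supported
in the interval exists only if $\int|b|^{-1/2}\xi''dv=0$, and for this to hold
for all $\xi$ we need
\begin{equation}
\partial_v^2\,|b(A(v))|^{-1/2}=0 .
\end{equation}
But $A''$ can be chosen freely at a point, with $A$ and $A'$ held fixed. Hence
$db/dA=0$ wherever $b\ne0$, and by continuity $b$ is a nonzero constant.

\result{2}{Up to a nonvanishing factor, the only constraints in this class that
satisfy (a), (b) and (c) are $\mb=A'/k$ with $k$ a nonzero constant.}

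Both the horizon condition and the smoothness requirement are needed. To see
this, let $\tilde\mu=\mb+\gamma\Gamma$, with $\gamma\ne1$ a constant and
\begin{equation}
\Gamma=\frac1A\oint\Omega\,D\nu \qquad\hbox{or}\qquad \Gamma=\frac{A''}{A'} .
\end{equation}
In both cases $\delta_\xi\Gamma=(\xi\Gamma)'+\xi''$, and $\Gamma$ commutes with
$A$ and with itself. In the first case it also commutes with $\mb$, being an
average. In the second, $\{\mb[u],\Gamma[w]\}=-8\pi G\int u'w'/A'$ is symmetric
in $u$ and $w$, and so drops out of $\{\tilde\mu,\tilde\mu\}$. The pair
\begin{equation}
\bigl((1-\gamma)A,\;\tilde\mu/(1-\gamma)\bigr)
\end{equation}
therefore satisfies all of (\ref{b10}). Starting from it, we would arrive in the
next section at an entropy $(1-\gamma)A/4\hbar G$.

The second choice of $\Gamma$ is singular at equilibrium, where $A'=0$. The
first is perfectly regular on a spacelike stretched horizon, and there it is
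excluded only by (a). Result 1 holds on any hypersurface obeying (\ref{b2}),
but it is marginal trapping that fixes the coefficient of the area.

\section{Entanglement and the Bekenstein-Hawking entropy \label{EN}}

From now on I take $k>0$, as in \cite{Carlip}, so that $c>0$. Any argument from
symmetry must assume that the symmetry survives quantization. My version of
this assumption is the following.
\begin{quote}
(Q) The generators $T_A/\hbar$ are represented by the stress tensor $\hat T$ of
a unitary chiral conformal field theory on the $v$ line, with central charge
$c$. Constant area corresponds to the vacuum state $\omega$, and the
correspondence between area profiles and states is covariant under
(\ref{c10}).
\end{quote}
A conformal field theory here means a diffeomorphism covariant net of local
algebras, possibly with fermions. Such theories exist for all $c\ge1$, so (Q)
can be met for any $k\ge2\hbar G/3$. I do not assume modular invariance, or
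anything about the spectrum or field content.

Let $U(f)$ implement the diffeomorphisms, so that \cite{FH}
\begin{equation}
U(f)\,\hat T(v)\,U(f)^*=f'(v)^2\,\hat T(f(v))-\frac{c}{24\pi}\,\Sch f(v),
\end{equation}
where $\Sch f=(f''/f')'-\frac12(f''/f')^2$. By Result 1, (Q) leaves no choice
about the state of a given screen. On any bounded interval it is
\begin{equation}
\omega_A(X)=\omega\bigl(U(f)XU(f)^*\bigr), \qquad f'=e^{-2A/k},
\label{e1}
\end{equation}
with $f$ extended to a compactly supported diffeomorphism of the line. By
locality the extension does not matter, and by M\"obius invariance of $\omega$
neither does an affine redefinition of $f$. As a check,
\begin{equation}
\omega_A(\hat T)=-\frac{c}{24\pi}\,\Sch f
 =\frac{1}{8\pi\hbar G}\left(A''+\frac{A'^2}{k}\right)=\frac{T_A}{\hbar}.
\end{equation}

The entanglement entropy of an interval $I=(v_0,v)$ diverges, but its excess
over the vacuum value is finite. Following \cite{Casini}, it is defined as
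\begin{equation}
S(v_0,v)=\omega_A(B_I)-\omega(B_I)-S_{\mathit{rel}}(\omega_A\|\omega),
\label{e2}
\end{equation}
where $S_{\mathit{rel}}$ is Araki's relative entropy on the algebra of $I$, and
\begin{equation}
B_I=2\pi\int_I dx\,p(x)\,\hat T(x), \qquad p(x)=\frac{(x-v_0)(v-x)}{v-v_0},
\end{equation}
is the vacuum modular Hamiltonian. Whenever density matrices exist, (\ref{e2})
is the difference of two von Neumann entropies.

I will use a theorem of Panebianco \cite{Pane}, which extends work of Hollands
\cite{Hollands}. For the Virasoro net and the state (\ref{e1}),
\begin{equation}
S_{\mathit{rel}}=-\frac{c}{12}\int_I p\,\Sch f\,dx
 +\frac{c}{12}\ln\bigl(f'(v_0)f'(v)\bigr)
 -\frac c6\ln\frac{f(v)-f(v_0)}{v-v_0}.
\label{e3}
\end{equation}
The same value holds in any larger theory. The Virasoro subalgebra of $I$ is
invariant under the vacuum modular group, so there is a conditional expectation
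$E$ onto it that preserves $\omega$. The vector representing $\omega_A$ lies in
the Virasoro vacuum module, so $E$ preserves $\omega_A$ as well. The relative
entropy of two $E$-invariant states is unchanged by restriction to the
subalgebra \cite[Theorem 5.15]{OP}.

The Schwarzian terms now cancel in (\ref{e2}). Inserting $f'=e^{-2A/k}$ and
$c/6=k/4\hbar G$, we find
\begin{equation}
S(v_0,v)=\frac{k}{4\hbar G}\,\ln\left[\frac{1}{v-v_0}\int_{v_0}^vdx\,
 \exp\frac{A(v_0)+A(v)-2A(x)}{k}\right].
\label{e4}
\end{equation}

A finite interval has two entangling points, and (\ref{e4}) depends on $k$. The
quantity we want is the entropy of everything inside the leaf $v$, obtained as
$v_0\to-\infty$. Let $A_-$ be the limit of the area at the initial end of the
screen. If that end lies at a finite value of $v$, continue the profile
backward by the constant $A_-$, so that the horizon mode is in its vacuum
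before the screen is born. The right-hand side of (\ref{e4}) is continuous under
uniform limits of profiles, so it does not matter how the junction is smoothed.

As $v_0\to-\infty$, we have $A(v_0)\to A_-$, and the average of $e^{-2A(x)/k}$
over $I$ tends to $e^{-2A_-/k}$. The bracket in (\ref{e4}) thus tends to
$e^{(A(v)-A_-)/k}$, and $k$ cancels.

\result{3}{Assume (Q). For every screen, every leaf and every $k>0$ for which
(Q) holds, the vacuum-subtracted entropy of the horizon mode inside the leaf is
\begin{equation}
S(v)=\frac{A(v)-A_-}{4\hbar G}.
\label{e5}
\end{equation}
If the screen begins at zero area, this is the Bekenstein-Hawking entropy
(\ref{a1}).}

The coefficient has a simple origin. A rescaling of the clock at a leaf shifts
the entropy by $-\frac{c}{12}\ln f'$ and the area by $-\frac k2\ln f'$, and by
(\ref{c7}) the ratio of these shifts is $1/4\hbar G$. On a future screen,
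$A'=-\oint\Omega\theta_n>0$, so the area law of \cite{BE} becomes a second law
for this entropy. If the black hole settles down, (\ref{e5}) tends to the value
set by its final area.

One might worry that (\ref{e5}) reflects a convention for the endpoint terms in
$B_I$. Mutual information offers an independent test, since it is finite and
involves no modular Hamiltonian. For $r$ free complex fermions, with $c=r$,
Longo and Xu prove \cite{LX} that the vacuum mutual information of
$(a_1,b_1)$ and $(a_2,b_2)$, with $b_1<a_2$, is
\begin{equation}
\mathcal I=\frac c6\ln\frac{(a_2-a_1)(b_2-b_1)}{(a_2-b_1)(b_2-a_1)} .
\end{equation}
By covariance, the value in the state $\omega_A$ is found by replacing each
point by its image under $f$. For the intervals $(v_0,v)$ and
$(v+\epsilon,\infty)$, this gives
\begin{equation}
\lim_{\epsilon\to0}\,(\mathcal I_A-\mathcal I_{\mathit{vac}})
 =\frac c6\ln\frac{f(v)-f(v_0)}{(v-v_0)f'(v)}
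 \;\xrightarrow[\,v_0\to-\infty\,]{}\;2\,\frac{A(v)-A_-}{4\hbar G}.
\end{equation}
The excess correlation across the leaf is twice (\ref{e5}), as it should be for
an entanglement entropy.

Two spherical examples in four dimensions illustrate the construction and check
the signs in (\ref{b8}). On a spherical screen, $T=0$ reads
\begin{equation}
\ddot A+\mb\dot A=8\pi G\,A\;t_{ab}m^aD^b ,
\label{e6}
\end{equation}
where $t_{ab}$ is the matter stress tensor and a dot is a derivative with
respect to any label $w$.
\begin{itemize}
\item For Vaidya collapse, let $w$ be advanced time. The screen lies at
$r=2GM(w)$ and is spacelike, with $\beta=\dot r$ and
$\mb=1/2r-\ddot r/\dot r-\dot r/r$. Both sides of (\ref{e6}) equal
$8\pi G\dot M$, and the clock (\ref{c3}) is
$dv/dw=r\dot r\exp(A/k-\int dw/2r)$.
\item Inside a marginally bound Oppenheimer-Snyder star, let $w$ be the proper
time remaining before the singularity. The screen lies at $r=3w/2$ and is
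timelike, with $\beta=-3/8$ and $\mb=-2/r$. Both sides of (\ref{e6}) equal
$-6\pi$, and $dv/dw=w^{4/3}e^{A/k}$.
\end{itemize}
If the Vaidya mass starts from zero, both screens have $A_-=0$, and each leaf
has entropy $\pi r^2/\hbar G$.

\section{What does the Cardy formula count?}

We can now see where the mode choice of \cite{Carlip} enters. To use the Cardy
formula, one must make $T_A$ periodic. Suppose that $A(v+L)=A(v)+a$ with $a>0$.
The conformal weight is then
\begin{equation}
\Delta=\frac{L}{2\pi\hbar}\int_0^LT_A\,dv
 =\frac{L}{16\pi^2\hbar Gk}\int_0^LA'^2dv
 \;\ge\;\frac{a^2}{16\pi^2\hbar Gk},
\label{f1}
\end{equation}
with equality when $A'$ is constant.

Periodic transformations (\ref{c10}) leave $a$ unchanged, and one of them makes
$A'$ constant. Indeed, $F(v)=\int_v^\infty e^{-2A/k}dx$ is a scalar under
(\ref{c10}), with $F(v+L)=e^{-2a/k}F(v)$, so we may choose the parameter in
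which $\ln F$ is linear. The lower bound in (\ref{f1}) is therefore the
invariant weight of the orbit. With this weight, the Cardy formula gives
\begin{equation}
2\pi\sqrt{\frac{c\Delta}{6}}=\frac{a}{4\hbar G}.
\end{equation}
What it measures is the area gained in one period.

Carlip's modes are powers of $e^{2\pi iA/A_+}$, with $A_+$ the horizon area, so
they set $a=A_+$. If we also put $k=-\epsilon_2A_+$, where $\epsilon_2<0$ is his
stretching parameter, then in units $16\pi G=\hbar=1$ we obtain
\begin{equation}
c=-24\pi\epsilon_2A_+, \qquad \Delta=-\frac{A_+}{\pi\epsilon_2}.
\end{equation}
These are exactly his values. On a stationary horizon, the choice $a=A_+$ has to
be postulated. For a black hole formed from zero area, $A_+$ really is the area
that was gained, and Result 3 reaches the same answer without any period.

\section{What remains to be done?}

The argument has definite limits.
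\begin{itemize}
\item Assumption (Q) has not been derived from a quantum theory of gravity. It
includes the identification of the quantum central charge with (\ref{c7}); a
correction of order one would change (\ref{e5}) by a relative amount of order
$1/c$. The sign of $k$ is also an input. For $k<0$, a unitary representation
would need the opposite chirality, and would give (\ref{e5}) with the opposite
sign.
\item As in \cite{Carlip}, the algebra is computed before the Einstein
constraints are solved, and the Hamiltonian constraint, which moves $\Sigma$,
is not required to preserve the horizon conditions. Result 3 concerns the area
mode. It is not a count of solutions of the full quantum constraints, and it
leaves out the entropy of the matter and gravitons in $T^*-T_A$.
\item On timelike parts of a screen, the brackets are those of radial
evolution. Their relation to the brackets on a Cauchy surface deserves more
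study.
\item Result 2 covers constraints built from $A$, $\mb$ and $\beta$. Clocks made
from matter fields, or from the detailed shape of the leaves, have not been
classified.
\item An exactly stationary horizon has $\ell$ tangent to it, and is reached
here only as the late-time limit of a screen. Any area that is present from the
beginning is invisible to (\ref{e5}).
\end{itemize}

Two extensions seem especially worthwhile. The first is to theories with higher
curvature terms, where (\ref{b5}) suggests defining the horizon by the vanishing
of the momentum conjugate to $\beta$, and reading off the entropy from the
second derivative term in $T$. The second is to evaporation. When an accreting
black hole starts to shrink, the screen passes through a stage at which $\ell$
is tangent to it, and the frame (\ref{b2}) breaks down. A clock that could be
continued through that stage would let us follow the horizon mode over the
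whole life of a black hole.

\end{document}
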